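\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{{\varepsilon}}

\title{Thin coverings and inscribed hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every convex disk is conjectured to cover the plane by congruent copies with density at most $2\pi/\sqrt{27}=1.2091\ldots$ We lower the best known bound from $1.2281772$ to less than $1.22815$, and show that the constant at which our one-direction estimate stops is not optimal. We also prove the conjectured bound for disks that contain a large quadrilateral. The conjecture itself remains open.
\end{abstract}

\section{Introduction} \label{intro}

Let $K$ be a convex disk, that is, a compact convex subset of the plane with non-empty interior, and let $|K|$ be its area. The covering density $\vartheta(K)$ is the least density of a covering of the plane by congruent copies of $K$. For the circle it equals $2\pi/\sqrt{27}$, by a theorem of Kershner \cite{Ke}. It is natural to ask whether any disk does worse. The conjectured answer is no, see \cite{Ku} and \cite{BMP}.

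One way to obtain a covering is to inscribe a tile in $K$. A convex hexagon is called a {\it p-hexagon} if two of its opposite sides are parallel and have equal length; we allow degenerate hexagons. Gluing translates of a p-hexagon along these two sides gives a strip bounded by two zigzags. Each zigzag is symmetric about the midpoints of its segments, so half-turns extend the strip to a tiling. Thus, if $p(K)$ is the largest area of a p-hexagon contained in $K$, then
\begin{equation} \label{tile}
\vartheta(K)\le \frac{|K|}{p(K)}.
\end{equation}

For centrally symmetric disks this settles the question. By the theorems of Sas \cite{Sa} and Dowker \cite{Do}, such a disk contains a centrally symmetric hexagon of area at least $\sqrt{27}\,|K|/(2\pi)$, and hence
\begin{equation} \label{sas}
|K|\le \frac{2\pi}{\sqrt{27}}\,p(K)\qquad\text{if $K$ is centrally symmetric.}
\end{equation}
For general disks, W.~Kuperberg \cite{Ku} used p-hexagons to prove that $\vartheta(K)\le 8(2\sqrt3-3)/3=1.2376\ldots$ In 1998, Ismailescu \cite{Is} improved this to $1.2281772$. As far as we know, that bound has not been improved since.

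We do not prove the conjecture. What we do prove is the following.

Theorem \ref{explicit} gives $|K|\le\vartheta_0\,p(K)$ for an explicit constant $\vartheta_0<1.22815$. The numerical gain over \cite{Is} is small, and the argument is close in spirit to \cite{Ku,Is}: one fixes a suitable direction and uses two families of p-hexagons built on the chords of this direction. We reduce the estimate to three linear inequalities for one concave function and find the best constant that they imply. The substitution used in the integration is that of Sas.

The same inequalities give the conjectured bound when $K$ contains a quadrilateral of area at least $8|K|/11$. This is Theorem \ref{large}.

The main new step is in Section \ref{turning}, where we let the direction vary. Theorem \ref{rigid} says that if one of the three inequalities is sharp for the short chords of every largest inscribed quadrilateral, then $K$ is centrally symmetric. It follows that all convex disks satisfy $|K|\le(\vartheta_0-\eps)\,p(K)$ with the same $\eps>0$, see Theorem \ref{strict}. We have no value for $\eps$. In this respect the result is similar to Doheny's improvement \cite{Doh} of the lower bound $\sqrt3/2$ for packing densities \cite{KK}.

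\section{Hexagons and chords} \label{chords}

\subsection{From parallelograms to hexagons} \label{hexagons}

Write $[u,v]$ for the determinant of two vectors, and let
$$
S=\tfrac12\,(K-K)
$$
be the central symmetrization of $K$. Thus $a\in S$ if and only if $K$ contains a translate of the segment from $-a$ to $a$. We abbreviate $p(K)$ to $p$.

\begin{lemma} \label{hex}
Suppose that the points $m\pm b$ and $m\pm c$ lie in $K$, and that $a\in S$. Then
$$
p\ge [b,c]+[a,b+c]\qquad\text{and}\qquad p\ge [b,c]+[a,c-b].
$$
\end{lemma}

\begin{proof}
Replacing $(b,c)$ by $(c,-b)$ turns the first inequality into the second. In the first one we may assume that $u=b+c$ is non-zero. Let $u$ be vertical, of length $\ell$, and let $w$ be the horizontal width of $K$.

The vertical chords of length at least $\ell$ project to an interval of some length $d$. Two sides of the given parallelogram are translates of $u$, so $\ell d\ge 2[b,c]$. Also $\ell w\ge 2[a,u]$.

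Over each end of this interval, take a vertical segment of length $\ell$ in $K$. It is either a full chord or a part of a vertical side of $K$, so its end points lie on $\partial K$. Add a leftmost and a rightmost point of $K$; in the case of a vertical side, take this point on the segment. The six points span a p-hexagon of area
$$
\ell d+\tfrac12\,\ell(w-d)=\tfrac12\,\ell(d+w)\ge [b,c]+[a,u],
$$
as claimed.
\end{proof}

\subsection{The profile of a largest quadrilateral} \label{profile}

\subsubsection{Normalization} \label{norm}

Call $(a,a')\in S\times S$ a {\it maximal pair} if $[a,a']$ is as large as possible. A convex quadrilateral with diagonals $2a$ and $2a'$ has area $2|[a,a']|$, and the convex hull of any two such segments has at least this area. Therefore the largest area $q(K)$ of a quadrilateral in $K$ is twice the determinant of a maximal pair.

The ratios $|K|/p(K)$ and $|K|/q(K)$ are affine invariants. Given a maximal pair, we apply the linear map that takes it to the standard basis $(e_1,e_2)$. Then $q(K)=2$ and
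\begin{equation} \label{box}
[a,a']\le 1\qquad\text{for all } a,a'\in S.
\end{equation}
In particular, $S\subset[-1,1]^2$. The horizontal width of $K$ is $2$, and so is the length of its longest vertical chord.

For $0\le y\le1$, let $2X(y)$ be the length of the interval to which the vertical chords of length at least $2y$ project. We call $X$ the {\it profile} of the maximal pair. The length of a vertical chord is a concave function of its abscissa. Hence $X$ is concave and non-increasing, $X(y)\to X(0)=1$ as $y\to0$, and
\begin{equation} \label{area}
|K|=4\int_0^1X(y)\,dy.
\end{equation}

For $0<y<1$, choose a vertical segment of length $2y$ in $K$ over each end of the above interval. The two segments span a parallelogram with vertices $m(y)\pm b(y)$ and $m(y)\pm c(y)$, where
\begin{equation} \label{bc}
b(y)=\big(X(y),\,y+\eta(y)\big),\qquad c(y)=\big(-X(y),\,y-\eta(y)\big)
\end{equation}
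for some number $\eta(y)$. Both vectors belong to $S$. The parallelogram is unique unless $K$ has a vertical side.

\subsubsection{Three linear inequalities} \label{three}

\begin{lemma} \label{linear}
For all $y,z\in(0,1)$, one has
\begin{align}
2y\,\big(1+X(y)\big)&\le p, \label{first}\\
2X(y)\,(1+y)&\le p, \label{second}\\
X(y)\,z+X(z)\,y&\le 1. \label{third}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{bc}), we have $[b,c]=2yX(y)$ and $b+c=(0,2y)$, and the abscissa of $c-b$ is $-2X(y)$. So (\ref{first}) and (\ref{second}) are the two inequalities of Lemma \ref{hex}, with $a=e_1$ and $a=e_2$, respectively. Next,
\begin{equation} \label{pairing}
[b(y),c(z)]+[b(z),c(y)]=2\big(X(y)\,z+X(z)\,y\big),
\end{equation}
because the terms with $\eta$ cancel. By (\ref{box}), each summand on the left is at most $1$.
\end{proof}

\section{Estimates in one direction} \label{one}

\subsection{Integrating the profile} \label{integrate}

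We estimate the integral (\ref{area}) piece by piece, in two ways.

First, substitute $y=\sin\alpha$, and let $T\subset[0,\pi/2]$ be a union of intervals that is invariant under $\alpha\mapsto\pi/2-\alpha$. By (\ref{third}),
\begin{equation} \label{arcs}
\int_TX(\sin\alpha)\cos\alpha\,d\alpha
=\frac12\int_T\big(X(\sin\alpha)\cos\alpha+X(\cos\alpha)\sin\alpha\big)\,d\alpha\le\frac{|T|}2,
\end{equation}
where $|T|$ is the total length of $T$.

Second, since $X$ is concave,
\begin{equation} \label{mid}
\int_{y_1}^{y_2}X(y)\,dy\le(y_2-y_1)\,X\!\left(\frac{y_1+y_2}2\right),
\end{equation}
and the right-hand side is controlled by (\ref{first}) or (\ref{second}).

\begin{proposition} \label{estimate}
Let $\psi>0$, $\varphi-\psi\ge\pi/4$ and $\varphi+\psi<\pi/2$. For every maximal pair, normalized as above,
$$
\frac{|K|}4\le\frac\pi4-2\psi-2\cos\varphi\sin\psi
+p\left(\cot\varphi\tan\psi+\frac{\sin\varphi\sin\psi}{1+\cos\varphi\cos\psi}\right).
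$$
If equality holds, then
\begin{equation} \label{tight}
X(y)\,y^*+X(y^*)\,y=1,\qquad\text{where } y^*=\sqrt{1-y^2},
\end{equation}
for all $0<y<\cos(\varphi+\psi)$.
\end{proposition}

\begin{proof}
Remove from $[0,\pi/2]$ the interval $[\varphi-\psi,\varphi+\psi]$ and its image under $\alpha\mapsto\pi/2-\alpha$. These two intervals do not overlap. The remaining set $T$ has length $\pi/2-4\psi$, so by (\ref{arcs}) it contributes at most $\pi/4-2\psi$ to the integral in (\ref{area}).

In the variable $y$, the first interval has length $2\cos\varphi\sin\psi$ and midpoint $\sin\varphi\cos\psi$. By (\ref{mid}) and (\ref{first}), it contributes at most
$$
2\cos\varphi\sin\psi\left(\frac p{2\sin\varphi\cos\psi}-1\right).
$$
The second interval has length $2\sin\varphi\sin\psi$ and midpoint $\cos\varphi\cos\psi$. By (\ref{mid}) and (\ref{second}), it contributes at most
$$
2\sin\varphi\sin\psi\cdot\frac p{2(1+\cos\varphi\cos\psi)}.
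$$
Adding the three bounds gives the inequality.

In the case of equality, (\ref{arcs}) is an equality. The integrand in the middle of (\ref{arcs}) is continuous on $(0,\pi/2)$ and at most $1$, so it equals $1$ for $0<\alpha<\pi/2-\varphi-\psi$. This is (\ref{tight}).
\end{proof}

\subsection{The best constant} \label{constant}

We choose the two angles to satisfy
\begin{equation} \label{angles}
\psi+\cos\varphi\sin\psi=\frac\pi8,\qquad \cos\varphi+\cos\psi\cos2\varphi=0.
\end{equation}
The second equation gives
$$
\cos\varphi=\frac{\sqrt{1+8\cos^2\psi}-1}{4\cos\psi}.
$$
With this value, $\psi+\cos\varphi\sin\psi-\pi/8$ is negative at $\psi=0.263846$ and positive at $\psi=0.263847$. Fix a solution $(\varphi_0,\psi_0)$ with $\psi_0$ between these two numbers. Then $0.494072<\cos\varphi_0<0.494074$. It follows that $\varphi_0-\psi_0>0.79>\pi/4$ and $\varphi_0+\psi_0<1.32<\pi/2$, so Proposition \ref{estimate} applies. Put
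$$
\vartheta_0=8\cot\varphi_0\tan\psi_0,\qquad\text{so that}\qquad 1.22813<\vartheta_0<1.22815.
$$

\begin{theorem} \label{explicit}
Every convex disk $K$ satisfies $|K|\le\vartheta_0\,p(K)$. In particular, $\vartheta(K)<1.22815$.
\end{theorem}

\begin{proof}
The first equation in (\ref{angles}) cancels the terms of Proposition \ref{estimate} that do not contain $p$. The second one can be written as
\begin{equation} \label{tangent}
\cos\psi\sin^2\varphi=\cos\varphi\,(1+\cos\varphi\cos\psi),
\end{equation}
which says that the two summands in the coefficient of $p$ are equal. Hence $|K|\le\vartheta_0\,p$, and it remains to use (\ref{tile}).
\end{proof}

\begin{remark} \label{barrier}
{\rm No smaller constant follows from the concavity of $X$ and Lemma \ref{linear}. To see this, take the unit disk, cut off the cap over the arc $[\varphi_0-\psi_0,\varphi_0+\psi_0]$, and cut off its seven images under the symmetries of the square. Let $x=X(y)$ describe the boundary of the resulting disk in the first quadrant.

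Inequality (\ref{third}) holds by the Cauchy--Schwarz inequality. Equation (\ref{tangent}) says that the chord of the first cap touches a hyperbola $y(1+x)={\rm const}$ at its midpoint. So $2y(1+x)$ is largest at this midpoint, and by symmetry $2x(1+y)$ has the same maximum. If $p$ is replaced by this maximum, then all three inequalities hold, and every step in the proof of Proposition \ref{estimate} is an equality.
}
\end{remark}

\subsection{Disks with a large quadrilateral} \label{quad}

The ratio $q(K)/|K|$ lies between $2/\pi=0.636\ldots$, its value for ellipses, and $1$, see \cite{Sa}. In the upper part of this range, a different choice of intervals gives the conjectured bound.

\begin{theorem} \label{large}
If $K$ contains a quadrilateral of area at least $8|K|/11$, then
$$
\vartheta(K)\le\frac{|K|}{p(K)}<\frac{2\pi}{\sqrt{27}}.
$$
\end{theorem}

\begin{proof}
In our normalization $q(K)=2$, so the assumption reads $|K|\le11/4$. Let $t=\sqrt{0.99}$. We use (\ref{arcs}) for $y\in[0,0.1]\cup[t,1]$, inequalities (\ref{mid}) and (\ref{second}) on $[0.1,0.66]$, and inequalities (\ref{mid}) and (\ref{first}) on $[0.66,t]$. This gives
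$$
\frac{|K|}4\le\arcsin0.1+\frac{0.56}{2.76}\,p+(t-0.66)\left(\frac p{t+0.66}-1\right).
$$
Hence $|K|+0.939<1.6213\,p$. Since $|K|\le11/4$, the left-hand side is at least $1.3414\,|K|$. Therefore $|K|<1.209\,p$, and $1.209<2\pi/\sqrt{27}$.
\end{proof}

\section{Turning the direction} \label{turning}

By Remark \ref{barrier}, the inequalities for a single profile have been exhausted. However, the case of equality in (\ref{third}) produces new maximal pairs, and each of them has a profile of its own. We use this to travel all the way around $K$.

\subsection{A criterion for central symmetry} \label{criterion}

\subsubsection{The parallelograms are concentric} \label{concentric}

Fix a maximal pair, normalized as in Section \ref{norm}. Suppose that (\ref{tight}) holds for all $y$ in an interval $J=(0,y_0)$, where $y_0<1$. By (\ref{box}) and (\ref{pairing}),
\begin{equation} \label{newpairs}
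[b(y),c(y^*)]=[b(y^*),c(y)]=1\qquad\text{for } y\in J,
\end{equation}
for any choice of the parallelograms.

\begin{lemma} \label{center}
The center $m(y)$ depends neither on $y\in J$ nor on the choice of the parallelogram.
\end{lemma}

\begin{proof}
Take parallelograms for $y,z\in J$, possibly with $y=z$, and put $\mu=m(z)-m(y)$. Joining a vertex of one parallelogram to the opposite vertex of the other, we see that the four vectors
$$
\tfrac12\big(b(y)+b(z)\pm\mu\big),\qquad \tfrac12\big(c(y)+c(z)\pm\mu\big)
$$
lie in $S$. Pair the first two with $c(y^*)$ and the last two with $b(y^*)$. By (\ref{box}) and (\ref{newpairs}),
$$
\big|[\mu,c(y^*)]\big|\le1-[b(z),c(y^*)],\qquad
\big|[b(y^*),\mu]\big|\le1-[b(y^*),c(z)].
$$
Adding these inequalities and using (\ref{pairing}), we obtain
\begin{equation} \label{shift}
\big|[\mu,c(y^*)]\big|+\big|[b(y^*),\mu]\big|\le2E(z,y),
\qquad\text{where } E(z,y)=1-X(z)\,y^*-X(y^*)\,z.
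\end{equation}

The function $E$ is non-negative by (\ref{third}). By (\ref{tight}),
$$
E(z,y)+E(y,z)=\big(X(y)-X(z)\big)(y^*-z^*)+\big(X(y^*)-X(z^*)\big)(y-z).
$$
A concave function is locally Lipschitz in the interior of its domain. Hence $E(z,y)=O\big((y-z)^2\big)$, uniformly on compact subintervals of $J$.

The vectors $b(y^*)$ and $c(y^*)$ lie in $[-1,1]^2$. Since $X$ is concave, their determinant satisfies $2y^*X(y^*)\ge2y^*(1-y^*)>0$. Thus (\ref{shift}) implies that $|\mu|=O\big((y-z)^2\big)$, again locally uniformly. For $y=z$, this shows that the center does not depend on the choice. It also shows that $m(y)$ has zero derivative on $J$.
\end{proof}

Denote the common center by $m$.

\begin{lemma} \label{open}
There is exactly one translate of the segment from $-e_1$ to $e_1$ in $K$, and its midpoint is $m$. Every vector $a\in\partial S$ sufficiently close to $e_1$ is the first member of a maximal pair and satisfies $m\pm a\in K$.
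\end{lemma}

\begin{proof}
Suppose that $K$ has a vertical side. For small $y$, one could slide the segment of length $2y$ along this side, keeping the other segment fixed. This would move the center, contrary to Lemma \ref{center}. So neither $K$ nor $S$ has a vertical side.

It follows that the leftmost and the rightmost points of $K$ are unique. Since $e_1\in S$ and the horizontal width is $2$, they differ by $2e_1$, and no other two points of $K$ do. As $y\to0$, the vertices of the parallelogram tend to these two points, so their midpoint is $m$.

By (\ref{newpairs}), for $y\in J$ the pairs $\big(b(y),c(y^*)\big)$ and $\big(-c(y),b(y^*)\big)$ are maximal. In particular, $b(y)$ and $-c(y)$ lie on $\partial S$. They are distinct and have the same abscissa $X(y)<1$, so they are the upper and the lower points of $\partial S$ over this abscissa.

As $y$ runs through $J$, the number $X(y)$ takes all values that are less than $1$ and sufficiently close to it. Therefore the points $b(y)$ and $-c(y)$, together with $e_1$, fill a neighborhood of $e_1$ in $\partial S$. Finally, $m\pm b(y)$ and $m\pm c(y)$ lie in $K$.
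\end{proof}

\subsubsection{Going around the disk} \label{around}

\begin{theorem} \label{rigid}
Suppose that the profile of every maximal pair of $K$ satisfies (\ref{tight}) for all sufficiently small $y>0$. Then $K$ is centrally symmetric.
\end{theorem}

\begin{proof}
Let $\mathcal A\subset\partial S$ be the set of first members of maximal pairs. It is non-empty and closed. Applying Lemma \ref{open} to each maximal pair, in its own coordinates, we see that $\mathcal A$ is open in $\partial S$. Hence $\mathcal A=\partial S$.

By the same lemma, for every $a\in\partial S$ there is a unique point $M(a)$ with $M(a)\pm a\in K$, and the map $a\mapsto M(a)$ is locally constant. So it has a single value $M$, and $M+S\subset K$. The disks $K$ and $S$ have the same width in every direction, so $K=M+S$.
\end{proof}

\subsection{The constant is not optimal} \label{beyond}

\begin{theorem} \label{strict}
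There is $\eps>0$ such that every convex disk $K$ satisfies
$$
\vartheta(K)\le\frac{|K|}{p(K)}\le\vartheta_0-\eps.
$$
\end{theorem}

\begin{proof}
The function $p$ is translation invariant, monotone under inclusion and homogeneous of degree two. So it is continuous in the Hausdorff metric. By John's theorem, every convex disk has an affine image that lies between the concentric circles of radii $1$ and $2$, and such disks form a compact set. Hence the affine invariant $|K|/p(K)$ attains its maximum at some disk $K$. By Theorem \ref{explicit}, it suffices to show that this maximum is not $\vartheta_0$.

Suppose that $|K|=\vartheta_0\,p(K)$. Then Proposition \ref{estimate}, with the angles $\varphi_0$ and $\psi_0$, is an equality for every maximal pair of $K$. So all the profiles satisfy (\ref{tight}) for small $y$, and $K$ is centrally symmetric by Theorem \ref{rigid}. This contradicts (\ref{sas}), since $2\pi/\sqrt{27}<\vartheta_0$.
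\end{proof}

\begin{remark}
{\rm It would be interesting to have a stable version of Theorem \ref{rigid}, and with it an explicit $\eps$. Inequality (\ref{shift}) is a natural starting point. By (\ref{sas}) and Theorem \ref{large}, a counterexample to the covering conjecture would have to be a disk without a center of symmetry in which every quadrilateral has area less than $8|K|/11$.
}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMP} P. Brass, W. Moser, J. Pach. {\it Research problems in discrete geometry.} Springer, New York, 2005.

\bibitem{Doh} K. R. Doheny. {\it On the lower bound of packing density for convex bodies in the plane.} Beitr\"age Algebra Geom. {\bf 36} (1995), 109--117.

\bibitem{Do} C. H. Dowker. {\it On minimum circumscribed polygons.} Bull. Amer. Math. Soc. {\bf 50} (1944), 120--122.

\bibitem{Is} D. Ismailescu. {\it Covering the plane with copies of a convex disk.} Discrete Comput. Geom. {\bf 20} (1998), 251--263.

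\bibitem{Ke} R. Kershner. {\it The number of circles covering a set.} Amer. J. Math. {\bf 61} (1939), 665--671.

\bibitem{KK} G. Kuperberg, W. Kuperberg. {\it Double-lattice packings of convex bodies in the plane.} Discrete Comput. Geom. {\bf 5} (1990), 389--397.

\bibitem{Ku} W. Kuperberg. {\it Covering the plane with congruent copies of a convex body.} Bull. London Math. Soc. {\bf 21} (1989), 82--86.

\bibitem{Sa} E. Sas. {\it \"Uber eine Extremumeigenschaft der Ellipsen.} Compositio Math. {\bf 6} (1939), 468--470.

\end{thebibliography}

\end{document}
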